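\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{{\underline{X}}}
\newcommand{\cU}{{\underline{U}}}
\newcommand{\cS}{{\underline{S}}}
\newcommand{\cD}{{\underline{D}}}
\newcommand{\cZ}{{\underline{Z}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\sqM}{\overline{\mathcal{M}}}
\newcommand{\shExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\gp}{{\operatorname{gp}}}
\newcommand{\Spec}{\operatorname{Spec}}
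\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Conductors and logarithmic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A21, 14D06, 14M25}

\begin{abstract}
Schr\"oer and Siebert proved that a log atlas contains a global log
structure if and only if its restricted conormal sheaf extends from the
nonnormal locus to the whole space. We give a short and elementary proof
of this theorem in its full generality. It rests on one explicit formula
for the automorphisms of a log structure, and uses no cohomology. For
Gorenstein toroidal crossings, the formula also leads to the embedding of
the restricted normal sheaf into the sheaf of first order deformations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A normal crossing variety need not be the central fiber of a semistable
degeneration. Friedman \cite{Friedman} found a necessary condition,
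\emph{d-semistability}, which asks that a certain invertible sheaf on the
singular locus be trivial. Kawamata and Namikawa \cite{KN} and F.\ Kato
(\cite{FKato}, Section 11) explained this condition as the solution to a
gluing problem for local log structures. Olsson \cite{Olsson} extended
their results to families.

Schr\"oer and Siebert \cite{SS} solved the gluing problem for a much
larger class of spaces, which includes the \emph{Gorenstein toroidal
crossings}. They start from a \emph{log atlas}, which prescribes a log
structure up to local isomorphism, and attach to it an invertible sheaf
$\shN_\cD$ on the nonnormal locus $\cD\subset\cX$, the \emph{restricted
conormal sheaf}. Their main result (\cite{SS}, Theorems 5.3 and 7.5,
Corollary 5.5) says: The atlas contains a global log structure precisely
when $\shN_\cD$ extends to an invertible sheaf on $\cX$, and it is
d-semistable precisely when $\shN_\cD$ is trivial.

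Their proof locates the obstruction in a second cohomology group, and
compares it with $\shN_\cD$ by a calculation on hypercoverings. The hard
part is to determine the coefficient sheaf. This is done first for a model
ghost sheaf. The answer is then transferred to the given ghost sheaf by a
d\'evissage of constructible sheaves, which rests on the vanishing of an
$\shExt^1$-sheaf, proved with local cohomology and Picard groups.

The goal of this paper is to show that all these steps can be omitted. A
section $m$ of a log structure has an order along each branch of $\cX$,
and these orders form a locally constant function $\nu(m)$ on the
normalization. Our starting point is that an automorphism acting by the
unit $u$ on the conormal sheaf can only be
$$
m\longmapsto u^{\nu(m)}\,m.
$$
The factor $u^{\nu(m)}$ is a function on the normalization, and one sees
at once that it lives on $\cX$ for all $m$ if and only if $u-1$ lies in
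the conductor. Hence gluing the local log structures is the same as gluing
their conormal sheaves, with the gluing prescribed along $\cD$. This is
the theorem. Section \ref{atlases} fixes the setting, and Sections
\ref{automorphisms} and \ref{conormal} contain the proof. In Section
\ref{gtc} we specialize to toroidal crossings, and also recover the
description of $\shN_\cD$ in terms of deformations.

The results are those of Schr\"oer and Siebert, up to a slight weakening
of the hypotheses; our contribution is the argument. Some of its
ingredients have appeared before. Units that equal $u$ on one branch and
$1$ on the others occur, for the model ghost sheaf, in the proof of
\cite{SS}, Proposition 4.2. The principle that a trivialization of the
conormal sheaf removes all automorphisms, so that cocycle conditions hold
by themselves, underlies the sheaf of log smooth structures of Gross and
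Siebert (\cite{GS}, Section 3). We use it with an arbitrary invertible
sheaf in place of the trivial one. For later work on that sheaf, see
Felten, Filip and Ruddat \cite{FFR}, Felten \cite{Felten}, and Corti and
Ruddat \cite{CR}. These works concern toroidal local models over the
standard log point, and let the local isomorphism type vary. No result
from any of the papers just mentioned is used in our proofs.

\section{Log atlases and orders}
\label{atlases}

In this section we set up notation and state the hypotheses. All sheaves
and stalks are taken in the \'etale topology. As in \cite{SS}, Section 4,
let $\cX$ be a reduced noetherian algebraic space with finite
normalization $f:\cS\to\cX$. Write $\shO=\shO_\cX$ and $\tO=f_*\shO_\cS$.
The \emph{conductor}
$$
\shI=\{a\in\shO\mid a\tO\subset\shO\}
$$
is an ideal in both $\shO$ and $\tO$. It defines the closed subspace
$\cD\subset\cX$.

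Fix a sheaf $\sqM$ of integral sharp monoids and a section
$\rho\in\Gamma(\cX,\sqM)$. Our first assumption is:
\begin{itemize}
\item[(A)] At each generic point of $\cX$, the stalk of $\sqM$ is
isomorphic to $\NN$ and generated by $\rho$.
\end{itemize}
A section $m$ of $\sqM$ over an \'etale neighborhood $\cU\to\cX$ is then a
unique multiple of $\rho$ at each generic point of $\cU$. These points
correspond to the connected components of the normalization of $\cU$. So
the multiplicities form a locally constant function $\nu(m)$ on this
normalization, which we call the \emph{order} of $m$. We obtain a
homomorphism $\nu:\sqM\to f_*\NN_\cS$ with $\nu(\rho)=1$. For a unit $u$
on $\cU$, the power $u^{\nu(m)}$ makes sense as a unit of $\tO$. The
remaining assumptions are:
\begin{itemize}
\item[(B)] At each point $x$ of codimension $\leq 1$, the irreducible
components of $\Spec(\shO_{\bar x})$ are normal, and $\nu$ is surjective
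on the stalk at $\bar x$.
\item[(C)] The space $\cX$ satisfies Serre's condition $(S_2)$.
\end{itemize}

\begin{remark}
These conditions hold in the setting of \cite{SS}, Section 5. There one
assumes (A) and (C), normality of the branches at all points,
constructibility of $\sqM$, and the existence of an isomorphism
$\sqM\simeq f_*\NN_\cS$ on an open subspace containing the points of
codimension $\leq 1$. Such an isomorphism equals $\nu$, because sections
of $f_*\NN_\cS$ are determined at the generic points and $\NN$ has no
nontrivial automorphism.
\end{remark}

Condition (C) enters only through the following test for a local section
$a$ of $\shO$:
\begin{equation}
\label{test}
a\in\shI\quad\Longleftrightarrow\quad
a\tO_{\bar x}\subset\shO_{\bar x}
\text{ at all points $x$ of codimension $\leq 1$}.
\end{equation}
Indeed, on an affine \'etale neighborhood $\Spec(R)$, a section of $a\tO$
is a fraction $b/c$ with $c\in R$ a nonzero divisor. By $(S_2)$, the
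associated primes of $R/cR$ have height one. So $b\in cR$ can be checked
in the local rings at these primes, and by faithful flatness in their
strict henselizations.

By a \emph{log structure} on an \'etale neighborhood $\cU$ we mean an
integral log structure $\alpha:\shM\to\shO_\cU$ in the sense of
\cite{KKato}, together with a \emph{framing}
$\shM/\shO_\cU^\times\simeq\sqM|_\cU$. Isomorphisms must respect $\alpha$
and the framing; in particular they fix $\shO_\cU^\times\subset\shM$. We
write $\shM$ multiplicatively, and define the order of a section as the
order of its image in $\sqM$. Integrality, which is implicit in \cite{SS},
ensures that $\shO_\cU^\times$ acts freely on $\shM$. Hence the local
lifts $t\in\shM$ of $\rho$ are the local generators of an invertible
$\shO_\cU$-module $\shN_\shM$, the \emph{conormal sheaf} of $\shM$.

\begin{definition}
\label{atlas}
A \emph{log atlas} $\shG$ consists of a class $\shG_\cU$ of log structures
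on each \'etale neighborhood $\cU$, stable under restriction, such that:
\begin{itemize}
\item[(i)] $\shG_\cU$ is nonempty for some \'etale covering $\cU\to\cX$.
\item[(ii)] Any two members of $\shG_\cU$ are locally isomorphic.
\item[(iii)] A log structure that is locally isomorphic to members of
$\shG$ belongs to $\shG$.
\end{itemize}
The members of $\shG_\cX$ are called \emph{global log structures}.
\end{definition}

This spells out the maximal subgerbes of \cite{SS}, Definition 2.3.

\section{Automorphisms of log structures}
\label{automorphisms}

An automorphism of $\shM$ acts on the invertible sheaf $\shN_\shM$ as
multiplication by a unit. We now determine which units occur. This takes
the place of \cite{SS}, Proposition 2.2 and all of Section 4 there.

\begin{proposition}
\label{key}
Let $\shM$ be a log structure on $\cU$, and
$u\in\Gamma(\cU,\shO^\times)$. At most one automorphism of $\shM$ acts on
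$\shN_\shM$ by $u$. Such an automorphism exists if and only if
$u-1\in\shI$.
\end{proposition}

\begin{proof}
Suppose $\phi$ acts by $u$, and let $m$ be a local section of $\shM$.
Since $\phi$ respects the framing, $\phi(m)=cm$ for a unique unit $c$. At
a generic point we have $m=wt^n$, where $w$ is a unit, $t$ lifts $\rho$,
and $n$ is the value of $\nu(m)$. From $\phi(w)=w$ and $\phi(t)=ut$ we get
$c=u^n$ at this point. As $\cS$ is reduced, $c=u^{\nu(m)}$ holds in $\tO$.
Thus $u^{\nu(m)}$ lies in $\shO$, and
\begin{equation}
\label{formula}
\phi(m)=u^{\nu(m)}\,m.
\end{equation}
In particular, $\phi$ is unique.

Now let $x$ be a point of $\cU$ of codimension $\leq 1$, and
$\mathfrak p_1,\ldots,\mathfrak p_r$ the minimal primes of
$A=\shO_{\bar x}$. By (B), the normalization
$\tO_{\bar x}=\prod A/\mathfrak p_i$ is generated as an $A$-module by the
idempotents $e_1,\ldots,e_r$. Again by (B), there are germs
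$m_i\in\shM_{\bar x}$ of order one on the $i$-th branch and of order zero
on the others. Then
$$
(u-1)e_i=u^{\nu(m_i)}-1\in A.
$$
So $(u-1)\tO_{\bar x}\subset A$, and (\ref{test}) gives $u-1\in\shI$.

Conversely, suppose $u-1\in\shI$. Since $\shI$ is an ideal of $\tO$, we
have $u^{\pm\nu(m)}\in 1+\shI\subset\shO$ for all $m$. Therefore
(\ref{formula}) defines an automorphism of the monoid sheaf $\shM$, whose
inverse is given by $u^{-1}$. It respects the framing and multiplies the
lifts of $\rho$ by $u$. It remains to see that
$u^{\nu(m)}\alpha(m)=\alpha(m)$, which we may check at the generic points.
There either $\nu(m)=0$, or $\alpha(m)$ is a nonunit in a field and hence
zero.
\end{proof}

\section{The restricted conormal sheaf}
\label{conormal}

In this section we prove the main result. Fix a log atlas $\shG$. For a
module on an \'etale neighborhood $\cU$, the symbol $|_\cD$ denotes its
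pullback to $\cD\times_\cX\cU$.

Let $\shM,\shM'\in\shG_\cU$. Isomorphisms $\shM\to\shM'$ exist locally,
and by Proposition \ref{key} they all induce the same map
$\shN_\shM|_\cD\to\shN_{\shM'}|_\cD$. These maps therefore patch to
canonical isomorphisms, which are transitive and compatible with
restriction. By \'etale descent, we get an invertible $\shO_\cD$-module
$\shN_\cD$ together with isomorphisms
$$
\theta_\shM:\shN_\shM|_\cD\lra\shN_\cD|_\cU,\qquad \shM\in\shG_\cU,
$$
compatible with restrictions and with all isomorphisms of log structures.

This is the \emph{restricted conormal sheaf} of Schr\"oer and Siebert.
Indeed, if $t,t'$ are lifts of $\rho$ and $\phi:\shM\to\shM'$ is a local
isomorphism with $\phi(t)=ut'$, then
\begin{equation}
\label{transition}
\theta_\shM(t)=u|_\cD\cdot\theta_{\shM'}(t'),
\end{equation}
and the functions $u|_\cD$ form the cocycle that defines $\shN_\cD$ in
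\cite{SS}, Section 5.

An \emph{extension} of $\shN_\cD$ over $\cU$ is a pair $(\shL,\lambda)$,
where $\shL$ is an invertible $\shO_\cU$-module and
$\lambda:\shL|_\cD\to\shN_\cD|_\cU$ is an isomorphism. Isomorphisms of
extensions are required to commute with the maps $\lambda$. Any two
extensions are locally isomorphic, because units on $\cD$ lift locally to
units on $\cX$.

\begin{theorem}
\label{main}
Suppose {\rm (A), (B), (C)} hold, and let $\shG$ be a log atlas. Then
$\shM\mapsto(\shN_\shM,\theta_\shM)$ is an equivalence from the groupoid
$\shG_\cX$ to the groupoid of extensions of $\shN_\cD$ over $\cX$. In
particular, $\shG$ contains a global log structure if and only if
$\shN_\cD$ is the restriction of an invertible $\shO_\cX$-module.
\end{theorem}

\begin{proof}
We first check that the functor is fully faithful over every \'etale
neighborhood $\cU$. Let $\shM,\shM'\in\shG_\cU$, and let
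$\psi:\shN_\shM\to\shN_{\shM'}$ be an isomorphism of extensions. By
Proposition \ref{key}, at most one isomorphism $\shM\to\shM'$ induces
$\psi$, and the same holds after any restriction. Existence is therefore a
local question, and we may assume $\shM=\shM'$. Then $\psi$ is a unit $u$
with $u|_\cD=1$, and Proposition \ref{key} provides the isomorphism.

Now let $(\shL,\lambda)$ be an extension over $\cX$. Choose an \'etale
covering $\cU\to\cX$ with a log structure $\shM\in\shG_\cU$ and an
isomorphism $(\shN_\shM,\theta_\shM)\simeq(\shL,\lambda)|_\cU$. By full
faithfulness, the descent datum of $(\shL,\lambda)|_\cU$ comes from a
unique isomorphism between the two pullbacks of $\shM$ to
$\cU\times_\cX\cU$, and this isomorphism satisfies the cocycle condition.
So the sheaf $\shM$ descends to $\cX$, along with $\alpha$, the framing,
and the chosen isomorphism of extensions. The resulting log structure lies
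in $\shG$ by Definition \ref{atlas} (iii).
\end{proof}

Following \cite{SS}, we call $\shG$ \emph{d-semistable} if it contains a
global log structure with trivial conormal sheaf.

\begin{corollary}
\label{semistable}
An invertible $\shO_\cX$-module $\shL$ is isomorphic to the conormal sheaf
of some $\shM\in\shG_\cX$ if and only if $\shL|_\cD\simeq\shN_\cD$. The
isomorphism classes of such $\shM$ then form a torsor under the cokernel
of $\Gamma(\shO_\cX^\times)\to\Gamma(\shO_\cD^\times)$. In particular,
$\shG$ is d-semistable if and only if $\shN_\cD$ is trivial.
\end{corollary}

\begin{proof}
By the theorem, we have to classify the extensions $(\shL,\lambda)$ with
given $\shL$. If some $\lambda$ exists, the possible choices form a torsor
under $\Gamma(\shO_\cD^\times)$. Two of them give isomorphic extensions
exactly when they differ by an automorphism of $\shL$, that is, by an
element of $\Gamma(\shO_\cX^\times)$. For the last assertion take
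$\shL=\shO_\cX$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} works over each \'etale neighborhood, so
it identifies $\shG$ with the gerbe of extensions of $\shN_\cD$. The class
of this gerbe is the coboundary of $\shN_\cD$ for the surjection
$\shO_\cX^\times\to\shO_\cD^\times$, and hence maps to zero in
$H^2(\cX,\shO_\cX^\times)$. Thus the cohomological statements in
\cite{SS}, Propositions 5.1 and 5.2 follow as well.
\end{remark}

\section{Gorenstein toroidal crossings}
\label{gtc}

We finally turn to the geometric case, where $\shN_\cD$ has a second
description in terms of deformations. Let $\cX$ be an algebraic space of
finite type over an arbitrary field $k$, endowed with $\sqM$, $\rho$ and a
log atlas $\shG$. We do not assume (A), (B), (C).

The local models are normal affine toric varieties $\cZ=\Spec k[P]$ that
are Gorenstein and regular in codimension $\leq 2$. The Gorenstein
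condition means that the reduced boundary divisor $\cZ_0\subset\cZ$ is cut
out by a monomial $t$. Let $\shM_Z\subset\shO_\cZ$ be the monoid sheaf
generated by the monomials and the units. A \emph{gtc-chart} is a pair of
\'etale $k$-morphisms $\cX\leftarrow\cU\to\cZ_0$, together with a framing
of the log structure $\shM$ induced on $\cU$ by $\shM_Z$, such that
$\shM\in\shG_\cU$ and $t$ lifts $\rho$. We suppose that $\shG$ is a
\emph{gtc-atlas}, which means that such charts cover $\cX$ (\cite{SS},
Definition 7.1).

\begin{proposition}
\label{hypotheses}
The space $\cX$ is reduced with finite normalization, and conditions
{\rm (A), (B), (C)} hold.
\end{proposition}

\begin{proof}
We may assume $\cX=\cZ_0$, which is reduced and of finite type over $k$.
Normal toric varieties are Cohen--Macaulay \cite{Hochster}. Hence so is
the Cartier divisor $\cZ_0$, and (C) follows. A point $x\in\cZ_0$ of
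codimension $\leq 1$ lies in a torus orbit of codimension $s\in\{1,2\}$ in
$\cZ$. Since $\cZ$ is regular along this orbit, $x$ has an invariant open
neighborhood $\mathbb{A}^s\times\mathbb{G}_m^{n-s}$. In suitable monomial
coordinates,
\begin{equation}
\label{models}
t=z_1\qquad\text{or}\qquad t=z_1z_2,
\end{equation}
where $z_1,\ldots,z_s$ vanish at $x$ and freely generate $\sqM_{\bar x}$.
The first case gives (A). The branches $z_i=0$ are smooth, and $z_i$ has
order one on its own branch and order zero on the other. This gives (B).
\end{proof}

So Theorem \ref{main} and Corollary \ref{semistable} apply to gtc-atlases.
To obtain the formulation in \cite{SS}, Theorems 7.4 and 7.5, we still
have to embed $\shN_\cD^\vee$ into
$\shT^1=\shExt^1(\Omega^1_{\cX/k},\shO_\cX)$. Each gtc-chart comes with a
conormal sequence
\begin{equation}
\label{sequence}
0\lra\shO_\cU\stackrel{dt}{\lra}\Omega^1_{\cZ/k}\otimes\shO_\cU
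\lra\Omega^1_{\cU/k}\lra 0.
\end{equation}
It is exact on the left because $\cU$ is reduced and $dt\neq 0$ at the
generic points, by (\ref{models}). Let $\xi\in\Gamma(\cU,\shT^1)$ be its
class. This is the class of the first order extension defined by $t^2=0$.

The next result compares different charts. The lifting step in its proof
is taken from \cite{SS}, Proposition 7.3. For the effect of rescaling $t$,
compare also \cite{FFR}, Section 5.

\begin{proposition}
\label{comparison}
Let $(\shM,t,\xi)$ and $(\shM',t',\xi')$ come from two gtc-charts around a
geometric point $\bar x$. If $\phi:\shM\to\shM'$ is an isomorphism near
$\bar x$ with $\phi(t)=ut'$, then $\xi'=u\xi$ in $\shT^1_{\bar x}$.
\end{proposition}

\begin{proof}
Let $\cZ=\Spec k[P]$ and $\cZ'$ be the two toric varieties. Let
$Q\subset B$ be the stalks of $\shM_{Z'}\subset\shO_{\cZ'}$ at the image
of $\bar x$. Then $A=\shO_{\bar x}$ equals $B/t'B$, and
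$\shM'_{\bar x}=Q/(1+t'B)$. Since $P^\gp$ is free, the composition
$P\to\shM_{\bar x}\to\shM'_{\bar x}$ lifts to a homomorphism
$P\to Q^\gp$. It takes values in $Q$, because $1+t'B\subset Q$.

We obtain a $k$-algebra homomorphism $h:k[P]\to B$. It lifts the map
$k[P]\to A$ of the first chart, since $\phi$ commutes with $\alpha$.
Moreover, $h(t)=\tilde ut'$ for a lift $\tilde u\in B$ of $u$, so
$dh(t)=u\,dt'$ in $\Omega^1_{B/k}\otimes A$. Thus $h$ induces a map from
the stalk of (\ref{sequence}) for the first chart to that for the second,
which is multiplication by $u$ on the left and the identity on the right.
This means $\xi'=u\xi$.
\end{proof}

On a gtc-chart, let $t^\vee$ be the generator of $\shN_\cD^\vee$ dual to
$\theta_\shM(t)$.

\begin{theorem}
Let $\shG$ be a gtc-atlas. The assignments $t^\vee\mapsto\xi$ define an
injection $\shN_\cD^\vee\to\shT^1$, whose composition with
$\shT^1\to\shT^1\otimes\shO_\cD$ is injective as well. The atlas contains
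a global log structure if and only if the subsheaf
$\shN_\cD^\vee\subset\shT^1$ is the restriction of an invertible
$\shO_\cX$-module. It is d-semistable if and only if this subsheaf is
isomorphic to $\shO_\cD$.
\end{theorem}

\begin{proof}
We first show that $\shI\xi=0$ at each point $x$ of a chart. If $x$ is not
in $\cD$, its image lies on a single component of $\cZ_0$, hence in an
orbit of codimension one in $\cZ$. Then $\cX$ is smooth at $x$ and
$\shT^1_{\bar x}=0$. If $x$ is in $\cD$ and $a\in\shI_{\bar x}$, then
$1+a$ is a unit. Proposition \ref{key} gives a local automorphism with
$t\mapsto(1+a)t$, and Proposition \ref{comparison} gives $\xi=(1+a)\xi$.

So $t^\vee\mapsto\xi$ defines a homomorphism on each chart. For two charts
and a local isomorphism with $\phi(t)=ut'$, we have $t'^\vee=ut^\vee$ by
(\ref{transition}), and $\xi'=u\xi$ by Proposition \ref{comparison}. Hence
these homomorphisms patch.

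For injectivity, let $a$ be a local section of $\shO$ with
$a\xi\in\shI\shT^1$. At a point of codimension $\leq 1$, the sequence
(\ref{sequence}) is a free resolution. There $\shT^1$ is generated by
$\xi$, and its annihilator is generated by the partial derivatives of $t$.
By (\ref{models}) this ideal is $(1)$ or $(z_1,z_2)$, which in both cases
is the conductor. So $a$ lies in the conductor at all such points, and
(\ref{test}) yields $a\in\shI$, that is, $at^\vee=0$.

The last two assertions follow from Theorem \ref{main} and Corollary
\ref{semistable} by passing to duals.
\end{proof}

\end{document}
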